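\documentclass[12pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fp}[1]{^{\langle #1\rangle}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\title[A short proof of fractional Hardy inequalities with a remainder]{A short proof of the sharp fractional Hardy inequalities with a remainder for $\boldsymbol{1<p<2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the (weighted) fractional Hardy inequalities with a remainder for $1<p<2$, due to Dyda and Kijaczko. For sign-changing functions the proof also yields a larger constant in front of the remainder.
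\end{abstract}

\maketitle

\section{Introduction}

This note concerns lower bounds for the difference of the two sides of the weighted fractional Hardy inequality
\begin{equation}\label{hardy}
\int_\Omega\int_\Omega\frac{|u(x)-u(y)|^p}{|x-y|^{d+sp}}\,\delta(x)^{-\al}\delta(y)^{-\be}\,dy\,dx\geq C\int_\Omega\frac{|u(x)|^p}{\delta(x)^{sp+\al+\be}}\,dx .
\end{equation}
Here $\Omega\subsetneq\R^d$ is open, $\delta(x)=\dist(x,\partial\Omega)$ and $0<s<1$.

For the optimal $C$ on the punctured space, on the half-space $\R^d_+=\{x_d>0\}$ and on convex domains, see \cite{FS,BD,FS2,LS,DKw}. Frank and Seiringer \cite{FS,FS2} proved that for $p\geq2$ the sharp inequality can be strengthened by a nonnegative term, the \emph{remainder}. Dyda and Kijaczko \cite{DK} found a remainder for $1<p<2$. Their result has since been applied to stability estimates \cite{BGS,Sahu} and to Hardy--Maz'ya inequalities \cite{KS}.

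The difficulty in \cite{DK} lies in an inequality in two real variables. Its proof there treats four ranges of the variables by repeated differentiation of a chain of auxiliary functions. It also splits the exponents at $p=\sqrt2$ and uses a numerical evaluation. We are not aware of another proof of that inequality.

Our aim is to replace this argument with a short one, and so to reprove the main result of \cite{DK} and its two sharp forms, see Proposition~\ref{main} and Theorems~\ref{thmRd} and~\ref{thmHS}. The idea is to prove a stronger inequality whose right-hand side does not contain the power $p/2$. This takes one differentiation when the two values of $u$ have the same sign, and one regrouping of terms when they do not. The power $p/2$ then enters through the inequality of arithmetic and geometric means and through H\"older's inequality.

Let us also mention that other quantitative versions of the same two-variable inequality were obtained by Brasco and Cinti \cite{BC} and by Fischer \cite{Fischer}, whose estimate is two-sided. We do not use them.

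\subsection{The ground state method of Frank and Seiringer}\label{setting}
We write $a\fp{\kappa}=|a|^\kappa\sgn a$ and work in the framework of \cite{FS}. Let $\Omega\subset\R^d$ be open and nonempty, and let $w>0$ be measurable on $\Omega$. Let $k$ and $k_\ve$ be symmetric measurable kernels on $\Omega\times\Omega$ such that $0\leq k_\ve\leq k$ and $k_\ve\to k$ almost everywhere as $\ve\to0^+$. Put
\begin{align*}
E[u]&=\int_\Omega\int_\Omega|u(x)-u(y)|^p\,k(x,y)\,dy\,dx,\\
V_\ve(x)&=2w(x)^{1-p}\int_\Omega\big(w(x)-w(y)\big)\fp{p-1}k_\ve(x,y)\,dy,\\
U_\ve(x)&=2w(x)^{1-p}\int_\Omega|w(x)-w(y)|^{p-1}k_\ve(x,y)\,dy .
\end{align*}
Given a function $V$ on $\Omega$, we call a measurable function $u$ \emph{admissible} if
\begin{equation}\label{adm}
\int_\Omega|u|^pU_\ve\,dx<\infty\ \text{ for each }\ve,\qquad
\lim_{\ve\to0^+}\int_\Omega|u|^pV_\ve\,dx=\int_\Omega|u|^pV\,dx\in\R .
\end{equation}
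In \cite{FS,DK} it is assumed that the integrals defining $V_\ve$ converge absolutely and that $V_\ve\to V$ weakly in $L^1_{loc}(\Omega)$. Absolute convergence has to be understood here as $U_\ve\in L^1_{loc}(\Omega)$, see Remark~\ref{fubini}. Under these assumptions every bounded measurable $u$ with compact support in $\Omega$ is admissible. In particular, so is every $u\in C^1_c(\Omega)$.

\subsection{Remainder for $1<p<2$}
The remainder introduced in \cite{DK} is
\[
\widetilde E_w[v]=\int_\Omega\int_\Omega\left(v(x)\fp{p/2}-v(y)\fp{p/2}\right)^2W(x,y)\,k(x,y)\,dy\,dx,
\]
where
\begin{equation}\label{W}
W(x,y)=\min\{w(x),w(y)\}\,\max\{w(x),w(y)\}^{p-1}.
\end{equation}
We will obtain it with the constant
\begin{equation}\label{Kp}
K_p=(p-1)\left(1+(p-1)^{\frac1{2-p}}\right)^{p-2}.
\end{equation}

\begin{prop}\label{main}
Let $1<p<2$, let $u$ be admissible and let $v=u/w$. If $u$ is real-valued, then
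\begin{equation}\label{mainreal}
E[u]-\int_\Omega|u|^pV\,dx\geq K_p\,\widetilde E_w[v].
\end{equation}
If $u$ is complex-valued, and in particular if $u\geq0$, then
\begin{equation}\label{mainabs}
E[u]-\int_\Omega|u|^pV\,dx\geq(p-1)\,\widetilde E_w[|v|].
\end{equation}
\end{prop}

This is \cite[Proposition 1]{DK}, except that there \eqref{mainreal} has the constant
\[
C_p=\max\left\{\frac{p-1}p,\frac{p(p-1)}2\right\}.
\]
We check in Section~\ref{constants} that $K_p>C_p$ for all $1<p<2$. For instance, $C_{3/2}=0.375$, while $K_{3/2}=1/\sqrt5\approx0.447$.

Taking for $w$ a power of the distance to the boundary gives the next two results, which correspond to \cite[Theorems 2 and 3]{DK}. The constants $\mathcal C$ and $\mathcal D$ are defined in \eqref{C} and \eqref{D}.

\begin{thm}[\textbf{Remainder on $\R^d$}]\label{thmRd}
Let $0<s<1$, $1<p<2$ and $\al,\be,\al+\be\in(-sp,d)$. Put $w(x)=|x|^{-(d-\al-\be-sp)/p}$ and define $W$ by \eqref{W}. If $u$ is real-valued and measurable, $\int_{\R^d}|u|^p|x|^{-sp-\al-\be}\,dx<\infty$ and $v=u/w$, then
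\begin{multline*}
\int_{\R^d}\int_{\R^d}\frac{|u(x)-u(y)|^p}{|x-y|^{d+sp}}\,|x|^{-\al}|y|^{-\be}\,dy\,dx-\mathcal C\int_{\R^d}\frac{|u(x)|^p}{|x|^{sp+\al+\be}}\,dx\\
\geq K_p\int_{\R^d}\int_{\R^d}\frac{\left(v(x)\fp{p/2}-v(y)\fp{p/2}\right)^2}{|x-y|^{d+sp}}\,W(x,y)\,|x|^{-\al}|y|^{-\be}\,dy\,dx .
\end{multline*}
For nonnegative or complex-valued $u$ the same holds with $v=|u|/w$ and with $p-1$ in place of $K_p$.
\end{thm}

\begin{thm}[\textbf{Remainder on $\R^d_+$}]\label{thmHS}
Let $0<s<1$, $1<p<2$ and $\al,\be,\al+\be\in(-1,sp)$. Put $w(x)=x_d^{-(1+\al+\be-sp)/p}$ and define $W$ by \eqref{W}. If $u$ is real-valued and measurable, $\int_{\R^d_+}|u|^px_d^{\al+\be-sp}\,dx<\infty$ and $v=u/w$, then
\begin{multline*}
\int_{\R^d_+}\int_{\R^d_+}\frac{|u(x)-u(y)|^p}{|x-y|^{d+sp}}\,x_d^{\al}y_d^{\be}\,dy\,dx-\mathcal D\int_{\R^d_+}\frac{|u(x)|^p}{x_d^{sp-\al-\be}}\,dx\\
\geq K_p\int_{\R^d_+}\int_{\R^d_+}\frac{\left(v(x)\fp{p/2}-v(y)\fp{p/2}\right)^2}{|x-y|^{d+sp}}\,W(x,y)\,x_d^{\al}y_d^{\be}\,dy\,dx .
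\end{multline*}
For nonnegative or complex-valued $u$ the same holds with $v=|u|/w$ and with $p-1$ in place of $K_p$.
\end{thm}

\begin{rem}
The only condition on $u$ is that the subtracted integral be finite. Without it the left-hand side is $-\infty$ or undefined. Theorem~\ref{thmRd} therefore covers $C^1_c(\R^d\setminus\{0\})$, and also $C^1_c(\R^d)$ when $sp+\al+\be<d$. Theorem~\ref{thmHS} covers $C^1_c(\R^d_+)$, and also $C^1_c(\overline{\R^d_+})$ when $sp-\al-\be<1$. In the arXiv version of \cite{DK} the last condition reads $sp+\al+\be<1$. This appears to be a misprint, compare the introduction of \cite{KS}.
\end{rem}

\subsection{Application: Hardy--Sobolev--Maz'ya inequalities}
In \cite[Theorems 4 and 6]{DK} the remainder is used to prove fractional Hardy--Sobolev--Maz'ya inequalities on the half-space and on general domains, by the method of \cite{DF}. Those deductions use the two-variable inequality only through the remainder estimate, so they can be based on the present proof. We do not change or repeat them.

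\section{Constants}\label{constants}

For a unit vector $e\in\R^d$ and $r>0$ let
\[
\Phi(r)=\int_{\mathbb S^{d-1}}\frac{d\theta}{|e-r\theta|^{d+sp}},\qquad
A=\int_{\R^{d-1}}\frac{dz}{(1+|z|^2)^{\frac{d+sp}2}}=\frac{\pi^{\frac{d-1}2}\Gamma\left(\frac{1+sp}2\right)}{\Gamma\left(\frac{d+sp}2\right)} .
\]
For $d=1$ the first integral is a sum over $\theta=\pm1$, and $A=1$. The identity $|e-r\theta|^2=(1-r)^2+r|e-\theta|^2$ shows that $\Phi(1/r)=r^{d+sp}\Phi(r)$, and that $(1-r)^{1+sp}\Phi(r)$ is bounded on $(0,1)$. The Hardy constants are
\begin{align}
\mathcal C&=\int_0^1r^{sp-1}\left(r^\al+r^\be\right)\left|1-r^{\frac{d-\al-\be-sp}p}\right|^p\Phi(r)\,dr,\label{C}\\
\mathcal D&=A\int_0^1\left(r^\al+r^\be\right)\left|1-r^{-\frac{1+\al+\be-sp}p}\right|^p\frac{dr}{(1-r)^{1+sp}} .\label{D}
\end{align}
They are positive unless $w$ is constant. By \cite{DKw} they are the optimal constants in the corresponding inequalities without a remainder. This fact explains the word ``sharp'', but it is not used below.

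From now on we write
\[
q=p-1\in(0,1),\qquad \eta=q^{1/(1-q)},
\]
so that
\begin{equation}\label{Keta}
K_p=q(1+\eta)^{q-1}=(1+1/\eta)^{q-1}.
\end{equation}
Clearly $K_p<q$. Since $\eta<q$, we have $K_p>q/(1+q)=q/p$. Since $\log q\leq q-1$, we have $\eta\leq\exp(-1)<1/2$, and Bernoulli's inequality gives $K_p\geq q\big(1-(1-q)\eta\big)>qp/2$. Thus
\[
C_p<K_p<p-1 .
\]

\section{Proofs}

For $a\in\R$ and $0\leq t\leq1$ let
\[
R(a,t)=|a-t|^p-(1-t)^{q}\left(|a|^p-t\right).
\]
Frank and Seiringer \cite{FS} showed that $R\geq0$, and that lower bounds for $R$ produce remainders. We need the following bounds. Their outer terms give \cite[Proposition 9]{DK}, with $K_p$ in place of $C_p$.

\begin{prop}\label{key}
Let $1<p<2$, $0\leq t\leq1$ and $a,b\geq0$. Then
\begin{align}
R(a,t)&\geq t\left(1-pa^q+qa^p\right)\geq q\,t\left(a^{p/2}-1\right)^2,\label{pos}\\
R(-b,t)&\geq t\,(1+b)^q(1+qb)\geq K_p\,t\left(b^{p/2}+1\right)^2.\label{neg}
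\end{align}
In particular, $R(a,t)\geq K_p\,t\left(a\fp{p/2}-1\right)^2$ for every real $a$.
\end{prop}

\begin{rem}
The function $1-pa^q+qa^p$ is the limit of $R(a,t)/t$ as $t\to0^+$, so the first bound in \eqref{pos} is the best one that is linear in $t$. Letting $a\to\infty$ recovers the fact, noted in \cite{DK}, that the constant $q$ in \eqref{pos} is optimal. We do not claim that $K_p$ is optimal.

The same function is the Bregman divergence of $|\cdot|^p$ between $a$ and $1$. Its comparability with $(a^{p/2}-1)^2$ is well known from the theory of Sobolev--Bregman forms, see \cite{BJLP}.
\end{rem}

The complete proof of Proposition~\ref{key} is in the Appendix. The passage from it to Proposition~\ref{main} is the argument of \cite{FS}, as used in \cite{DK}.

\begin{proof}[Proof of Proposition~\ref{main}]
Let $u$ be real-valued. Put $c=q$ if $u\geq0$, and $c=K_p$ otherwise. We claim that for all $x,y\in\Omega$,
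\begin{multline}\label{pointwise}
|u(x)-u(y)|^p\geq\big(w(x)-w(y)\big)\fp q\big(w(x)|v(x)|^p-w(y)|v(y)|^p\big)\\
+c\left(v(x)\fp{p/2}-v(y)\fp{p/2}\right)^2W(x,y).
\end{multline}
By symmetry we may take $w(y)\leq w(x)$, and by continuity in the value $v(y)$ we may take $v(y)\neq0$. Then \eqref{pointwise} is the inequality $R(a,t)\geq c\,t\,(a\fp{p/2}-1)^2$ for $a=v(x)/v(y)$ and $t=w(y)/w(x)$, multiplied by $w(x)^p|v(y)|^p$.

Now integrate \eqref{pointwise} against $k_\ve$. We have $w|v|^p=|u|^pw^{1-p}$. Hence, by the first condition in \eqref{adm} and by symmetry, the first term on the right is absolutely integrable, and its integral equals $\int_\Omega|u|^pV_\ve\,dx$. Since $k_\ve\leq k$, we get
\[
E[u]\geq\int_\Omega|u|^pV_\ve\,dx+c\int_\Omega\int_\Omega\left(v(x)\fp{p/2}-v(y)\fp{p/2}\right)^2W(x,y)\,k_\ve(x,y)\,dy\,dx .
\]
Let $\ve\to0^+$. The second condition in \eqref{adm} and Fatou's lemma give \eqref{mainreal}, and also \eqref{mainabs} for $u\geq0$. For complex-valued $u$, apply the latter to $|u|$ and use $E[u]\geq E[|u|]$.
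\end{proof}

\begin{rem}\label{fubini}
The symmetrization above, like the one in \cite{FS}, rests on Fubini's theorem. The required condition $U_\ve\in L^1_{loc}$ follows from $V_\ve\in L^1_{loc}$ whenever $\int_\Omega k_\ve(\cdot,y)\,dy\in L^1_{loc}$, because $U_\ve+V_\ve\leq4\int_\Omega k_\ve(\cdot,y)\,dy$.

For general kernels, however, it cannot be weakened to $U_\ve<\infty$ almost everywhere. Indeed, let $\Omega=\R$ and $I_n=(2^{-n},2^{1-n})$ for $n\geq1$. Let $w=1+2^{-n}$ on $I_n$ and $w=1$ elsewhere. Let $k_\ve=k$ equal $2^{(n+1)q}/(|I_n||I_{n+1}|)$ on $I_n\times I_{n+1}$ and on $I_{n+1}\times I_n$, and zero elsewhere. Then $V$ is a positive constant on $I_1$ and vanishes elsewhere. Any $u\in C_c^1(\R)$ equal to $1$ on $(0,1)$ satisfies $E[u]=0<\int|u|^pV\,dx$, so even the inequality without a remainder fails. Adding a small multiple of $\exp(-|x|-|y|)$ to $k$ gives such an example with a strictly positive kernel.
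\end{rem}

\begin{proof}[Proof of Theorems~\ref{thmRd} and~\ref{thmHS}]
We only have to identify $V$ and check admissibility. The potentials were found in \cite{FS,FS2,DKw}. We include the computation, using a dilation invariant truncation as in \cite{KS}. To treat both theorems at once, we set
\[
\begin{array}{c|ccccc}
 &\Omega&\rho(x)&n&(\mu,\nu)&\Psi(r)\\ \hline
\text{Theorem \ref{thmRd}}&\R^d\setminus\{0\}&|x|&d&(\al,\be)&\Phi(r)\\
\text{Theorem \ref{thmHS}}&\R^d_+&x_d&1&(-\al,-\be)&A|1-r|^{-1-sp}
\end{array}
\]
In both cases $\mu,\nu\in(-sp,n)$, $\Psi(1/r)=r^{n+sp}\Psi(r)$, and $w=\rho^{-\gamma}$ with $\gamma=(n-\mu-\nu-sp)/p$. Passing to polar coordinates, or integrating over $y_1,\dots,y_{d-1}$, we see that for measurable $f\geq0$,
\begin{equation}\label{radial}
\int_\Omega f\left(\frac{\rho(y)}{\rho(x)}\right)\frac{dy}{|x-y|^{d+sp}}=\rho(x)^{-sp}\int_0^\infty f(r)\,r^{n-1}\Psi(r)\,dr .
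\end{equation}

By symmetry, the double integrals in the theorems are $E[u]$ and $\widetilde E_w[v]$ for the kernel
\[
k(x,y)=\frac{\rho(x)^{-\mu}\rho(y)^{-\nu}+\rho(x)^{-\nu}\rho(y)^{-\mu}}{2|x-y|^{d+sp}} .
\]
For $0<\ve<1$ let $k_\ve=k$ where $\rho(y)/\rho(x)\notin[1-\ve,(1-\ve)^{-1}]$, and $k_\ve=0$ elsewhere. By \eqref{radial},
\[
\rho^{sp+\mu+\nu}V_\ve=\left(\int_0^{1-\ve}+\int_{1/(1-\ve)}^\infty\right)\left(1-r^{-\gamma}\right)\fp q\left(r^{-\mu}+r^{-\nu}\right)r^{n-1}\Psi(r)\,dr .
\]
Put $m(r)=r^{sp-1}(r^\mu+r^\nu)\Psi(r)$. In the first integral the integrand equals $-r^\gamma(1-r^\gamma)\fp q\,m(r)$. The substitution $r\mapsto1/r$ turns the second one into $\int_0^{1-\ve}(1-r^\gamma)\fp q\,m(r)\,dr$. Adding the two, and repeating the calculation with absolute values, we find
\begin{align*}
\rho^{sp+\mu+\nu}V_\ve&=\int_0^{1-\ve}|1-r^\gamma|^p\,m(r)\,dr,\\
\rho^{sp+\mu+\nu}U_\ve&=\int_0^{1-\ve}(1+r^\gamma)\,|1-r^\gamma|^q\,m(r)\,dr .
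\end{align*}
Near $r=0$ both integrands are at most a constant times
\[
r^{sp+\mu-1}+r^{sp+\nu-1}+r^{n-\mu-1}+r^{n-\nu-1},
\]
which is integrable there. Near $r=1$ the first integrand is $O\big((1-r)^{p-1-sp}\big)$, which is integrable as well. So $U_\ve$ is a finite multiple of $\rho^{-sp-\mu-\nu}$, and $V_\ve$ increases to
\[
V=\rho^{-sp-\mu-\nu}\int_0^1|1-r^\gamma|^p\,m(r)\,dr .
\]
In the first case the last integral is $\mathcal C$. In the second case it is $\mathcal D$, as one sees by writing $|1-r^\gamma|^p=r^{\gamma p}|1-r^{-\gamma}|^p$. Hence every measurable $u$ with $\int_\Omega|u|^p\rho^{-sp-\mu-\nu}\,dx<\infty$ is admissible, and Proposition~\ref{main} applies.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Proposition~\ref{key}]
For $t=0$ all terms vanish, so let $0<t\leq1$.

\medskip
\emph{Proof of \eqref{pos}.} Let $G(a)=R(a,t)-t(1-pa^q+qa^p)$ for $a\geq0$. Then
\[
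G(1)=0,\qquad G(0)=t\left(t^q+(1-t)^q-1\right)\geq0,
\]
and for $a>0$,
\[
G'(a)=pa^q\big[g(1-t/a)-g(1-t)\big],\qquad\text{where } g(z)=z\fp q-qz .
\]
Since $g'(z)=q(|z|^{q-1}-1)$ for $z\neq0$, the function $g$ decreases on $(-\infty,-1]$ and increases on $[-1,1]$.

For $a\geq t/2$, both $1-t/a$ and $1-t$ lie in $[-1,1]$. So $G'(a)$ has the sign of $a-1$, and $G(a)\geq G(1)=0$. On $(0,t/2]$ the square bracket is decreasing in $a$, so $G'$ can change sign only from plus to minus. Therefore $G\geq\min\{G(0),G(t/2)\}\geq0$ on this interval too. This proves the first inequality in \eqref{pos}.

After expanding the square, the second inequality reads
\[
a^q\leq\frac{2q}p\,a^{p/2}+\frac{1-q}p .
\]
This is the inequality of arithmetic and geometric means for $a^{p/2}$ and $1$, with weights $2q/p$ and $(1-q)/p$.

\medskip
\emph{Proof of \eqref{neg}.} Writing $(b+t)^p=b(b+t)^q+t(b+t)^q$, we obtain
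\[
R(-b,t)=b\big[(b+t)^q-(b-tb)^q\big]+t\big[(b+t)^q+(1-t)^q\big].
\]
The first bracket is the increment of $z^q$ over a subinterval of $[0,1+b]$ of length $t(1+b)$. The derivative of $z^q$ is at least $q(1+b)^{q-1}$ there, so this bracket is at least $qt(1+b)^q$. The second bracket is at least $(1+b)^q$, because $z^q$ is subadditive. Adding these bounds gives the first inequality in \eqref{neg}.

Finally, H\"older's inequality with the weights $\frac q2+\frac12+\frac{1-q}2=1$, together with $\eta^{1-q}=q$, gives
\[
(1+b)^{\frac q2}\,(1+qb)^{\frac12}\,(1+1/\eta)^{\frac{1-q}2}\geq1+b^{\frac q2}(qb)^{\frac12}\eta^{-\frac{1-q}2}=1+b^{p/2}.
\]
Squaring and using \eqref{Keta}, we get the second inequality in \eqref{neg}. The last assertion of the proposition follows because $K_p<q$.
\end{proof}

\end{document}
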